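\documentclass{amsart}
\usepackage{times,amssymb}
\newcounter{theorem}
\newtheorem{Theorem}[theorem]{Theorem}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\S{\mathcal S}
\def\W{\mathcal W}
\def\SL{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Congruences of the partition function: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the number of partitions of $n$. Yang proved that for all
primes $m\ge13$ and $\ell\ne2,3,m$ there are congruences
$$
  p(m^j\ell^kn+B)\equiv0\pmod m,
$$
with $k$ given by the order of an explicit matrix, and that similar
congruences hold modulo powers of $m$. The known proof combines the Hecke
invariance of certain spaces of modular forms with separate theorems
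which place the generating functions in those spaces. We show that the
latter follow in a few lines from the former, once poles are allowed and
the Hecke operator at $m$ itself is used. We derive the invariance from
the pentagonal number theorem and Poisson summation, so that the whole
proof needs no theory of modular forms beyond integral weight and level one.
\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$, with $p(0)=1$ and $p(x)=0$ unless
$x$ is a non-negative integer. Ramanujan found that $p(5n+4)$, $p(7n+5)$
and $p(11n+6)$ are always divisible by $5$, $7$ and $11$, respectively.
Atkin \cite{Atkin} gave congruences for several larger primes. Ono
\cite{Ono} then proved that for every prime $m\ge5$ and every $j\ge1$,
$$
  p\left(\frac{m^j\ell^3n+1}{24}\right)\equiv0\pmod m\qquad(\ell\nmid n)
$$
for a positive proportion of primes $\ell$. Yang \cite{Yang} discovered
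that every prime $\ell\ne2,3,m$ gives a congruence if the exponent $3$ is
allowed to grow.

\begin{Theorem}[Yang]\label{thm:simple}
For all primes $m\ge13$ and $\ell\ne2,3,m$, one can compute an integer
$K\ge2$ such that
$$
  p\left(\frac{m^j\ell^{2K-1}n+1}{24}\right)\equiv0\pmod m
$$
whenever $j,n\ge1$ and $\ell\nmid n$.
\end{Theorem}

Fixing $n$ modulo $24\ell$ gives congruences on arithmetic progressions of
difference $m^j\ell^{2K}$.

In this note we give a simpler proof of the full form of this result
\cite[Theorem 7]{Yang}, with the same $K$ and the accompanying periodicity
(Theorem \ref{thm:main}). Along the way we prove the invariant subspace
theorem \cite[Theorem 2]{Yang} and Chua's conjecture
\cite[Corollary 4]{Yang}. In Section \ref{sec:general} the same argument
gives the congruences modulo $m^\nu$ of \cite[Theorem 10]{Yang}, with the
condition $j\ge\nu$ relaxed to $j\ge\min(\nu,2)$. Section \ref{sec:review}
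compares our proof with the earlier ones.

We take for granted Euler's generating function and pentagonal number
theorem, Poisson summation, the elementary properties of quadratic Gauss
sums \cite[Chapter 6]{IR} (but not their sign), the basic theory of
modular forms on $\SL(2,\Z)$ \cite[Chapter VII]{Serre}, and the
von Staudt--Clausen congruence $E_{m-1}\equiv1\pmod m$ for primes $m\ge5$.
\smallskip

\noindent{\bf Notations.} We write $e(x)=e^{2\pi ix}$, $q^x=e(x\tau)$ and
$\chi=\leg{12}{\cdot}$, and take principal branches of powers. The function
$\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ has no zeros in the upper
half-plane, and Euler's two identities read
$$
  \eta(\tau)=\frac12\sum_{n\in\Z}\chi(n)q^{n^2/24},\qquad
  \frac1{\eta(\tau)}=\sum_{n\ge-1}p\left(\frac{n+1}{24}\right)q^{n/24}.
$$
For $f=\sum a(n)q^{n/24}$ we put $f|U_N=\sum a(Nn)q^{n/24}$, and $a(x)=0$
for $x\notin\Z$. We call $f$ \emph{integral} if all $a(n)\in\Z$. For a
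prime $m\ge5$ and $j\ge1$, let
$$
  F_{m,j}=\eta^{-1}\big|U_{m^j}
  =\sum_{n\ge1}p\left(\frac{m^jn+1}{24}\right)q^{n/24}.
$$

For even $s$, let $M_s$ be the space of modular forms of weight $s$ on
$\SL(2,\Z)$, and $M_s^!$ the larger space in which a pole at $\infty$ is
allowed. The Eisenstein series $E_s$ has constant term $1$, and
$\Delta=\eta^{24}\in M_{12}$. Multiplying $E_{m-1}$ by a suitable integer,
we fix an integral form
$$
  E\in M_{m-1},\qquad E\equiv1\pmod m.
$$

\section{Works of Chua \cite{Chua}, Garvan \cite{Garvan}, and Yang
\cite{Yang}}\label{sec:review}

Yang's proof has three steps.
\begin{enumerate}
\item[(A)] The series $F_{m,1}$ is congruent modulo $m$ to a form of weight
$m/2-1$ in a space $\eta^rM_s$.
\item[(B)] The spaces $\eta^rM_s$, with $r$ odd and $0<r<24$, are invariant
under the Hecke operators $T_{\ell^2}$.
\item[(C)] The resulting recursion for the coefficients is periodic
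modulo $m$.
\end{enumerate}

Step (A) is a theorem of Chua \cite{Chua}, who applies the Atkin--Lehner
trace to an eta-product of level $m$. For prime powers Yang quotes a further
theorem of Ahlgren and Boylan \cite[Theorem 3]{AB}. Later routes to results
of this kind use Serre's bound for the filtration of $f|U_m$
\cite[Section 2]{ABR}, Rankin--Cohen brackets \cite{Wang1}, or the theta
operator modulo prime powers \cite[Section 2]{Choi}.

Yang proves (B) by tracing from level $\ell^2$, using Newman's criterion and
the explicit multiplier system of $\eta$. For $(r,6)=1$, Garvan
\cite[Proposition 3.1]{Garvan} had given a much shorter proof. He notes
that only the transformation $\tau\mapsto-1/\tau$ is in question, and obtains
it by citing the fact that Shimura's Hecke operators of level $576$ commute
with the Fricke involution. For (C), Yang computes the iterates of
$U_{\ell^2}$ through three sequences of matrices. Thus the simplest proof
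that we can assemble from the literature consists of one of the proofs of
(A), Garvan's proof of (B), and Yang's proof of (C).

Our main observation is that (A) needs no machinery of its own. The form
$E/\eta^m$ has weight $m/2-1$ and is congruent to $1/\eta(m\tau)$ modulo $m$.
Hence
\begin{equation}\label{eq:key}
  F_{m,1}=\frac1{\eta(m\tau)}\Big|U_{m^2}
  \equiv\frac{E}{\eta^m}\Big|T_{m^2}\pmod m.
\end{equation}
So (A) is a consequence of (B) at $\ell=m$, provided that (B) is stated for
forms with poles, which costs nothing. The theorem of Ahlgren and Boylan is
avoided in the same way. For (B) we keep Garvan's reduction, but replace
Shimura's theory by writing $\ell^2f|T_{\ell^2}=g+h+h^*$, where $*$ is the
involution given by $\tau\mapsto-1/\tau$ and $g^*=g$. For (C) we keep Yang's
matrix and let it act directly on the coefficients.

We have not seen \eqref{eq:key} elsewhere, but its ingredients are familiar.
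Hecke operators on forms with poles such as $1/\eta$ go back to Atkin
\cite{Atkin}. Reducing $T_{m^2}$ modulo powers of $m$ and examining the
principal part is a method used for the smallest parts function in
\cite{Ono-spt,ABL}, and for quotients of Eisenstein series by eta-quotients
in \cite{Wang2} and the works cited there. Removing low-order terms with a
triangular basis is also standard; see \cite[Section 2]{ABR}.

\section{Statements of main results}

For any odd integer $r$ and even integer $s$, put
$$
  \W_{r,s}=\eta^rM_s^!,\qquad k=s+r/2.
$$
Note that $\W_{r,s}=\W_{r+24,s-12}$. Each $f\in\W_{r,s}$ has an expansion
$\sum a(n)q^{n/24}$ over $n\equiv r\pmod{24}$, with finitely many negative
exponents. If $0<r<24$, the forms with no negative exponent make up the
finite-dimensional space
$$
  \S_{r,s}=\eta^rM_s.
$$
For a prime $\ell\ge5$, set $\delta=\chi(\ell)\leg{-1}\ell^{k-1/2}$ and define
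\begin{equation}\label{eq:T}
  f|T_{\ell^2}=\sum_n\left(a(\ell^2n)+\delta\ell^{k-3/2}\leg n\ell a(n)
  +\ell^{2k-2}a(n/\ell^2)\right)q^{n/24}.
\end{equation}
After the substitution $\tau\mapsto24\tau$, the spaces $\S_{r,s}$ and the
operators $T_{\ell^2}$ are those of \cite{Yang}. We use nothing about
$T_{\ell^2}$ except this formula.

\begin{Theorem}\label{thm:invariant}
For every prime $\ell\ge5$, the operator $T_{\ell^2}$ maps $\W_{r,s}$ to
itself. If $0<r<24$, it also maps $\S_{r,s}$ to itself.
\end{Theorem}

\begin{Corollary}\label{cor:U}
Let $m\ge5$ be prime, $0<r<24$, $s\ge0$, and let $\nu$ be an integer with
$1\le\nu\le k-3/2$. If $f=\sum_{n>-m^2}a(n)q^{n/24}\in\W_{r,s}$ is integral,
then $f|U_{m^2}$ is congruent modulo $m^\nu$ to an integral form in
$\S_{r,s}$.
\end{Corollary}

For a prime $m\ge13$, let $r_m$ be the least positive residue of $-m$ modulo
$24$, and let $s_m=(m-r_m-2)/2$.

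\begin{Corollary}[Chua, Yang]\label{cor:Chua}
Let $m\ge13$ be prime. Then $F_{m,j}$ is congruent modulo $m$ to an integral
form in $\S_{r_m,s_m}$ if $j$ is odd, and in $\S_{23,m-13}$ if $j$ is even.
\end{Corollary}

\begin{Remark}
We have $s_m=m-13-12\lfloor m/24\rfloor$, which is even, non-negative and not
congruent to $2$ modulo $12$. So $\S_{r_m,s_m}$ has dimension
$$
  t=\left\lfloor\frac{s_m}{12}\right\rfloor+1
  =\left\lfloor\frac m{12}\right\rfloor-\left\lfloor\frac m{24}\right\rfloor\ge1.
$$
Its integral forms are $\eta^{r_m}$ times those of $M_{s_m}$. They form a
lattice of rank $t$, which $T_{\ell^2}$ preserves by Theorem
\ref{thm:invariant} and \eqref{eq:T}.
\end{Remark}

\begin{Theorem}[Yang]\label{thm:main}
Let $m\ge13$ and $\ell\ne2,3,m$ be primes. Let $\mathbf f$ be a column vector
whose entries are a $\Z$-basis of the integral forms in $\S_{r_m,s_m}$.
Define integer matrices $A$ and $X$ by
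$$
  \mathbf f|T_{\ell^2}=A\mathbf f,\qquad
  X=\begin{pmatrix}A&-\ell^{m-4}I_t\\ I_t&0\end{pmatrix}.
$$
Let $K$ and $M$ be the orders of $X$ in $\mathrm{PGL}(2t,\F_m)$ and
$\mathrm{GL}(2t,\F_m)$, respectively. Then for all $j,u,n\ge1$ and $v\ge0$,
\begin{align}
  p\left(\frac{m^j\ell^{2uK-1}n+1}{24}\right)&\equiv0\pmod m
  \qquad\text{if }\ell\nmid n,\label{eq:vanish}\\
  p\left(\frac{m^j\ell^{2M+v}n+1}{24}\right)&\equiv
  p\left(\frac{m^j\ell^vn+1}{24}\right)\pmod m.\label{eq:period}
\end{align}
\end{Theorem}

The orders exist because $\det X=\ell^{(m-4)t}$, and $K\ge2$ because $X$ is
not scalar modulo $m$. The matrix $A$ is computed from the first $t$
coefficients of $\mathbf f$ and $\mathbf f|T_{\ell^2}$. Thus Theorem
\ref{thm:main} contains Theorem \ref{thm:simple}.

\begin{Remark}
In \cite[Theorem 1]{Yang} the condition on $n$ is printed as coprimality to
$m$. This is a misprint for $\ell$, the condition in \cite[Theorem 7]{Yang}.
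Indeed, by \eqref{eq:period} the printed version with $m=13$ would make
$p((13\cdot11+1)/24)=11$ divisible by $13$.
\end{Remark}

\section{Proof of Theorem \ref{thm:invariant}}

Put $J(\tau)=\tau^s(\tau/i)^{r/2}$. We need one transformation formula. It is
classical, as is the expression of the multiplier by a Gauss sum (compare
\cite{Fischer}), and we include the proof.

\begin{Lemma}\label{lem:eta}
Let $N\ge1$ be prime to $6$, and let $b,b'$ be integers with
$576bb'\equiv-1\pmod N$. Then every $f\in\W_{r,s}$ satisfies
$$
  f\left(\frac{24b-1/\tau}N\right)
  =\epsilon_N(b)^rJ(\tau)f\left(\frac{24b'+\tau}N\right),\qquad
  \epsilon_N(b)=\frac{\chi(N)}{\sqrt N}\sum_{w\bmod N}e\left(\frac{bw^2}N\right).
$$
\end{Lemma}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}24b&-(576bb'+1)/N\\ N&-24b'\end{smallmatrix}\right)
\in\SL(2,\Z)$ sends $(24b'+\tau)/N$ to $(24b-1/\tau)/N$ with automorphy
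factor $\tau$. So $f/\eta^r$ contributes $\tau^s$, and it suffices to treat
$f=\eta$.

The function $\phi_b(n)=\chi(n)e(bn^2/N)$ has period $L=12N$, and
$2\eta((24b+\tau)/N)=\sum_n\phi_b(n)e(n^2\tau/2L)$. Poisson summation on each
class modulo $L$ gives
$$
  \sum_{n\in\Z}\phi_b(n)e\left(\frac{-n^2}{2L\tau}\right)
  =\sqrt{\frac\tau i}\sum_{n\in\Z}\widehat\phi_b(n)e\left(\frac{n^2\tau}{2L}\right),
$$
where $\widehat\phi_b(n)=L^{-1/2}\sum_{x\bmod L}\phi_b(x)e(nx/L)$. Writing
$x=Ny+12z$, we get
$$
  \widehat\phi_b(n)=\frac{\chi(N)}{\sqrt{12N}}
  \sum_{y\bmod12}\chi(y)e\left(\frac{ny}{12}\right)
  \sum_{z\bmod N}e\left(\frac{144bz^2+nz}N\right).
$$
The sum over $y$ is $4\sin(\pi n/2)\sin(\pi n/3)=\sqrt{12}\,\chi(n)$, and
$$
  144bz^2+nz\equiv b(12z-24b'n)^2+b'n^2\pmod N.
$$
Hence $\widehat\phi_b=\epsilon_N(b)\phi_{b'}$, as required.
\end{proof}

We use the lemma for $N=1,\ell,\ell^2$. Clearly $\epsilon_1=1$, and for
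$\ell\nmid b$,
$$
  \epsilon_{\ell^2}(b)=1,\qquad
  \epsilon_\ell(b)=\chi(\ell)\leg b\ell\frac G{\sqrt\ell},\qquad
  G=\sum_{w\bmod\ell}\leg w\ell e\left(\frac w\ell\right).
$$
The first holds because the terms with $w$ in a fixed non-zero class modulo
$\ell$ sum to zero, and the second follows by counting square roots. Recall
also that $G^2=\leg{-1}\ell\ell$.

We now prove the theorem. Since $J(\tau)J(-1/\tau)=1$, the formula
$$
  h^*(\tau)=J(\tau)^{-1}h(-1/\tau)
$$
defines a linear involution on functions on the upper half-plane. Let
$f=\sum a(n)q^{n/24}\in\W_{r,s}$, and write
$$
  \ell^2f|U_{\ell^2}=\sum_{b\bmod\ell^2}f\left(\frac{24b+\tau}{\ell^2}\right)=g+h,
$$
where $g$ collects the terms with $\ell\nmid b$. By Lemma \ref{lem:eta} with
$N=\ell^2$, the involution permutes these terms, so $g^*=g$. The remaining
terms are
$$
  h(\tau)=f(\tau/\ell^2)+\sum_{b=1}^{\ell-1}f\left(\frac{24b+\tau/\ell}\ell\right).
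$$
Apply the lemma with $N=1$ at the point $\ell^2\tau$, and with $N=\ell$ at the
point $\ell\tau$. As $J(\ell\tau)=\ell^kJ(\tau)$, we obtain
$$
  h^*(\tau)=\ell^{2k}f(\ell^2\tau)
  +\ell^k\sum_{b=1}^{\ell-1}\epsilon_\ell(b)^rf\left(\tau+\frac{24b'}\ell\right).
$$
Since $r$ is odd and $\leg b\ell=\leg{-b'}\ell$, the coefficient of
$q^{n/24}$ in the last sum is $a(n)$ times
$$
  \chi(\ell)\frac{G^r}{\ell^{r/2}}\sum_{b'=1}^{\ell-1}\leg{-b'}\ell
  e\left(\frac{b'n}\ell\right)
  =\chi(\ell)\leg{-n}\ell\frac{G^{r+1}}{\ell^{r/2}}
  =\delta\sqrt\ell\leg n\ell.
$$
Comparison with \eqref{eq:T} shows that
$$
  \ell^2f|T_{\ell^2}=g+h+h^*,
$$
and the right side is fixed by the involution. Therefore the holomorphic
function $\psi=(f|T_{\ell^2})/\eta^r$ satisfies
$\psi(-1/\tau)=\tau^s\psi(\tau)$. Because $\ell^2\equiv1\pmod{24}$, formula
\eqref{eq:T} shows that $\psi$ is a Laurent series in $q$ with finitely many
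negative powers. So $\psi\in M_s^!$. Finally, if $f$ has no negative exponent,
then neither does $f|T_{\ell^2}$. This proves Theorem \ref{thm:invariant}.
\qed

\section{Proof of Corollaries \ref{cor:U} and \ref{cor:Chua} and Theorem
\ref{thm:main}}

\begin{proof}[Proof of Corollary \ref{cor:U}]
The form $f|T_{m^2}\in\W_{r,s}$ is integral and, by \eqref{eq:T}, congruent
modulo $m^\nu$ to $f|U_{m^2}$. The latter has no negative exponent, so the
coefficients of $f|T_{m^2}$ at negative exponents are divisible by $m^\nu$.
For each $v\ge1$ write $s+12v=4\alpha+6\beta$ with integers
$\alpha,\beta\ge0$. Then
$$
  \eta^{r-24v}E_4^\alpha E_6^\beta=q^{(r-24v)/24}+\cdots
$$
is an integral form in $\W_{r,s}$. Subtracting multiples of these forms with
coefficients in $m^\nu\Z$, we remove the negative exponents one at a time,
starting with the lowest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Chua}]
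Since $E\equiv1$ and $\eta(\tau)^m\equiv\eta(m\tau)\pmod m$, we have
$$
  F_{m,1}\equiv\frac E{\eta^m}\Big|U_{m^2},\qquad
  F_{m,2}\equiv\frac E\eta\Big|U_{m^2}\pmod m.
$$
Here $E/\eta^m\in\W_{-m,m-1}=\W_{r_m,s_m}$ and $E/\eta\in\W_{23,m-13}$. These
integral forms begin at $q^{-m/24}$ and $q^{-1/24}$ and have weight at least
$11/2$. So Corollary \ref{cor:U} with $\nu=1$ gives the cases $j=1,2$. It
also gives the step from $j$ to $j+2$, as $F_{m,j+2}=F_{m,j}|U_{m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $k=m/2-1$, so $m-4=2k-2$. We work modulo $m$, where $\ell$ is
invertible. Write $\mathbf f=\sum_{n\ge1}\mathbf c(n)q^{n/24}$ and put
$$
  \mathbf d(n)=\mathbf c(n/\ell^2)+\delta\ell^{1/2-k}\leg n\ell\mathbf c(n).
$$
Then $\mathbf d(\ell n)=\mathbf c(n/\ell)$, and \eqref{eq:T} says that
$A\mathbf c(n)=\mathbf c(\ell^2n)+\ell^{2k-2}\mathbf d(n)$. Hence
$$
  \begin{pmatrix}\mathbf c(\ell^2n)\\ \mathbf d(\ell^2n)\end{pmatrix}
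  =X\begin{pmatrix}\mathbf c(n)\\ \mathbf d(n)\end{pmatrix}
  \qquad\text{for all }n\ge1.
$$
Suppose that $X^N=\lambda I_{2t}$ for some $N\ge1$. Iterating $N$ times from
the index $\ell n$ and reading the lower entry, we find
$\mathbf c(\ell^{2N-1}n)=\lambda\mathbf c(n/\ell)$. By Corollary
\ref{cor:Chua}, the coefficients of $F_{m,1}$ are a fixed linear combination
of the entries of $\mathbf c$, so they obey the same relation. Replacing $n$
by $m^{j-1}n$ gives, for all $j,n\ge1$,
\begin{equation}\label{eq:master}
  p\left(\frac{m^j\ell^{2N-1}n+1}{24}\right)\equiv
  \lambda\,p\left(\frac{m^jn/\ell+1}{24}\right)\pmod m.
\end{equation}
The right side is zero if $\ell\nmid n$, so $N=uK$ gives \eqref{eq:vanish}.
Taking $N=M$ and $\lambda=1$, with $\ell^{v+1}n$ in place of $n$, gives
\eqref{eq:period}.
\end{proof}

\section{Examples}

We check the formulas against two examples in \cite[Section 6]{Yang}.

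\begin{Example}
For $m=13$ we have $E/\eta^{13}\in\W_{11,0}$, and $\S_{11,0}$ is spanned by
$\eta^{11}$. Since $p(6)=11$, it follows that
$F_{13,1}\equiv11\eta^{11}\pmod{13}$. Take $\ell=5$. The coefficient of
$q^{275/24}$ in $\eta^{11}$ is $-2069$, so \eqref{eq:T} at $n=11$ gives
$A=-2069-5^4$. Thus
$$
  X\equiv\begin{pmatrix}10&8\\1&0\end{pmatrix},\qquad X^{14}\equiv5I_2\pmod{13},
$$
and \eqref{eq:master} becomes
$$
  p\left(\frac{13^j\,5^{27}n+1}{24}\right)\equiv
  5\,p\left(\frac{13^jn/5+1}{24}\right)\pmod{13}.
$$
For $5\nmid n$ this is Yang's congruence with $K=14$.
\end{Example}

\begin{Example}
For $m=37$ we have $E/\eta^{37}\in\W_{11,12}$ and $t=2$. The two values
$p(17)=297\equiv1$ and $p(54)=386155\equiv23\pmod{37}$ therefore force
$$
  F_{37,1}\equiv\eta^{11}(E_4^3+17\Delta)\pmod{37},
$$
which is the formula found by Chua \cite{Chua}.
\end{Example}

\section{Generalizations}\label{sec:general}

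To treat prime powers, we replace $E$ by a power of $E$.

\begin{Theorem}\label{thm:powers}
Let $m\ge13$ and $\ell\ne2,3,m$ be primes, and let $\nu\ge1$. There are
computable positive integers $K$ and $M$ such that \eqref{eq:vanish} and
\eqref{eq:period} hold modulo $m^\nu$ for all $j\ge\min(\nu,2)$, all
$u,n\ge1$ and all $v\ge0$.
\end{Theorem}

\begin{proof}
The case $\nu=1$ is Theorem \ref{thm:main}, so we may assume $j\ge2$. Put
$$
  s=m^{\nu-1}(m-1)-12,\qquad f=E^{m^{\nu-1}}/\eta\in\W_{23,s}.
$$
Then $f\equiv1/\eta\pmod{m^\nu}$, $s\ge0$, and
$k-3/2=m^{\nu-1}(m-1)-2\ge\nu$. By Corollary \ref{cor:U}, the series $F_{m,2}$
is congruent modulo $m^\nu$ to an integral form in $\S_{23,s}$.

Define $\mathbf f$, $A$ and $X$ for this space, with $\ell^{2k-2}$ in place of
$\ell^{m-4}$. Let $M$ be the order of $X$ in the general linear group over
$\Z/m^\nu\Z$, and $K$ its order modulo scalars. The recursion in the proof of
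Theorem \ref{thm:main} used nothing about the modulus except that $\ell$ is
invertible. We apply it to $F_{m,2}$ and replace $n$ by $m^{j-2}n$. This gives
\eqref{eq:master} modulo $m^\nu$, and both assertions follow as before.
\end{proof}

\begin{Example}
For $m=13$ and $\nu=2$, the form $E^{13}/\eta$ leads to the space
$\S_{23,144}$ and to $2k-2=309$. These are the space and the exponent that
Yang \cite[Section 7]{Yang} obtains from the theorem of Ahlgren and Boylan.
The two spaces agree for every even $\nu$. For odd $\nu\ge3$ theirs has
smaller weight, and may give a different value of $K$.
\end{Example}

\end{document}
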